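\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ke}{\mathcal K_e^h}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[The even horospherical $p$-Minkowski problem]{Uniqueness in the even horospherical $p$-Minkowski problem for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wan and Xu showed that every even discrete measure on $\Sp^n$ is a multiple of the horospherical $p$-surface area measure of an origin-symmetric h-convex polytope in $\Hy^{n+1}$. For $p<n$ we solve this problem for all even Borel measures, with no multiple, and we show that uniqueness of the symmetric solution has a negative threshold $p_n$. In the hyperbolic plane, uniqueness holds exactly when $p\ge-1-\sqrt2$. In every dimension it holds for $p\ge-3/2$ and fails for $p\le-4-3\sqrt2$.
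\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The solution of the Minkowski problem describes the surface area measures of convex bodies in $\R^{n+1}$, and shows that such a measure determines the body up to translation, see \cite{Sch}. In Lutwak's $L_p$ version \cite{Lut}, uniqueness becomes delicate when $p<1$. For origin-symmetric bodies and $0\le p<1$ it is governed by the logarithmic Brunn--Minkowski inequality, conjectured in \cite{BLYZ} and proved in a recent preprint of OpenAI \cite{OAI}. For $p<0$ it fails, see \cite{LLL}.

Li and Xu \cite{LX} built a parallel theory in hyperbolic space, in which horo-balls take the place of half-spaces. It assigns to each horospherically convex (h-convex) body $K\subset\Hy^{n+1}$ a horospherical $p$-surface area measure $S_p(K,\cdot)$ on $\Sp^n$. The definitions are recalled in Section \ref{s2}. We study the following question.

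\begin{prob}[\textbf{Even horospherical $p$-Minkowski problem}]\label{P1}
Let $\mu$ be a nonzero finite even Borel measure on $\Sp^n$. Is there an origin-symmetric h-convex body $K$ with $S_p(K,\cdot)=\mu$, and is there only one?
\end{prob}

Li, Wan and Xu \cite[Theorem 1.1]{LWX} proved that, for every real $p$, an even discrete measure is \emph{some multiple} of $S_p(P,\cdot)$ for an origin-symmetric h-convex polytope $P$. The corresponding result for smooth positive even densities is in \cite{LX}. Since $S_p$ is not homogeneous, the multiple cannot be scaled away. Chen \cite{Ch} removed it for smooth positive even densities and $-n\le p<n$, and asked about uniqueness for nonconstant data. For constant data, the solutions were classified in \cite{LX} when $p\ge-n$. In the plane, Li and Wan \cite{LW} proved that uniqueness for constant data holds when $-7\le p<-1$ and can fail when $p<-7$.

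Our main result shows that, in contrast with the Euclidean case, uniqueness for arbitrary even data extends to negative $p$. Let $\Ke$ be the class of origin-symmetric h-convex bodies.

\begin{thm}\label{main}
There are numbers $p_n$, $n\ge1$, with
\begin{equation}\label{pn}
p_1=-1-\sqrt2,\qquad -4-3\sqrt2<p_n\le-\tfrac32\quad(n\ge2),\qquad p_n>-n\quad(n\ge4),
\end{equation}
such that the following statements hold for $p<n$.
\begin{enumerate}[(i)]
\item Every nonzero finite even Borel measure $\mu$ on $\Sp^n$ equals $S_p(K,\cdot)$ for some $K\in\Ke$. If $\mu$ is discrete, $K$ can be taken to be an h-convex polytope.
\item If $p>p_n$, then $K$ is unique in $\Ke$. This is also true for $p=-\frac32$ and all $n$, and for $p=-1-\sqrt2$ and $n=1$.
\item If $p<p_n$, then two distinct origin-symmetric h-convex polytopes have the same horospherical $p$-surface area measure.
\end{enumerate}
\end{thm}

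The range $p<n$ in (i) is optimal, because for $p\ge n$ the total mass of $S_p(K,\cdot)$ is bounded on $\Ke$ by \eqref{area} below. In the range (ii) we also prove H\"older stability (Theorem \ref{stab}). The case $p=-n$ of the problem is called the horospherical Minkowski problem.

\begin{cor}
In $\Hy^2$, the map $K\mapsto S_p(K,\cdot)$ is a bijection from $\Ke$ onto the nonzero finite even Borel measures if and only if $-1-\sqrt2\le p<1$. The even discrete horospherical Minkowski problem always has a unique symmetric solution when $n=1$, but not when $n\ge4$.
\end{cor}

The bound $p_n\le-\frac32$ and uniqueness at $p=-\frac32$ for $n\ge2$ use the main theorem of \cite{OAI}. Nothing else depends on it. We do not determine $p_n$ for $n\ge2$.

The number $p_n$ is the supremum, over symmetric h-convex polytopes, of the second eigenvalue of the Hessian of the volume. This spectral view of even uniqueness comes from the Euclidean work of Kolesnikov and Milman \cite{KM}, see also \cite{HL}. To estimate the eigenvalue, we observe that the Hessian does not change when the volume is weighted by $\eta^{-2}$ and the variation is multiplied by $\eta$. For $\eta=e^{-3r/2}$, with $r$ the distance to the origin, the logarithmic Brunn--Minkowski inequality in a suitable radial chart then gives the constant $\frac32$.

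In the plane we compare with a periodic string instead. The large-size limit of this case is the Euclidean $L_{2p}$ Minkowski problem with fourfold rotational symmetry. Its threshold $-2-2\sqrt2$ was found in \cite[Theorem 8.1]{Irr} by a contraction argument.

Section \ref{s2} contains definitions and a compactness lemma. The second variation is studied in Section \ref{s3}. The eigenvalue estimates for $n\ge2$ and $n=1$ occupy Sections \ref{s4} and \ref{s5}. Theorem \ref{main} is proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We follow the conventions of \cite{LWX}. Points of the hyperboloid $\Hy^{n+1}\subset\R^{n+1,1}$ are written $X=(\sinh r\,\theta,\cosh r)$ with $\theta\in\Sp^n$, and the origin is $O=(\mathbf 0,1)$. For $\e\in\Sp^n$ put
\begin{equation}\label{bus}
f_\e(X)=\log(\cosh r-\sinh r\,\theta\cdot\e),\qquad\text{so that}\quad \nabla f_\e=X-e^{-f_\e}(\e,1).
\end{equation}
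The function $f_\e$ is convex along geodesics, vanishes at $O$ and has unit gradient. At a given point, different vectors $\e$ give different gradients.

The sets $\overline B_\e(s)=\{f_\e\le s\}$ and $H_\e(s)=\{f_\e=s\}$ are the closed horo-balls and the horospheres. An \emph{h-convex body} is a compact intersection of closed horo-balls with nonempty interior. It is an \emph{h-convex polytope} if finitely many horo-balls suffice. The horospherical support function of $K$ is $u(K,\e)=\max_Kf_\e$.

A \emph{horospherical normal} at $X\in\partial K$ is a vector $\e$ with $f_\e(X)=u(K,\e)$. At almost every $X$ the convex body $K$ has a tangent plane, and hence a unique such normal $G_K(X)$. Define
\[
S(K,\omega)=\mathcal H^n(G_K^{-1}(\omega)),\qquad S_p(K,\cdot)=e^{-pu(K,\cdot)}S(K,\cdot).
\]
This agrees with \cite{LWX} for polytopes and with \cite{LX} for smooth bodies.

Let $K\in\Ke$. Then $r(K)=\min u(K,\cdot)$ and $R(K)=\max u(K,\cdot)$ are the minimum and maximum of the radial function $\rho(K,\cdot)$, see \cite[(3.7)]{LWX}. Since $e^{f_\e}+e^{f_{-\e}}=2\cosh r$, we have
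\begin{equation}\label{round}
\cosh R(K)\le e^{r(K)},\qquad\text{and so}\quad R(K)<r(K)+\log2 .
\end{equation}
Boundary area is monotone under inclusion of convex bodies, because nearest point projections are $1$-Lipschitz. Hence
\begin{equation}\label{area}
|\Sp^n|\sinh^n r(K)\le S(K,\Sp^n)\le|\Sp^n|\sinh^nR(K)\le|\Sp^n|\,(e^{2r(K)}-1)^{n/2}.
\end{equation}

By \eqref{bus}, $u(K,\cdot)$ has a Lipschitz constant depending only on $R(K)$. Hausdorff convergence in $\Ke$ is equivalent to uniform convergence of the support functions, and also of the radial functions \cite[Theorem 3.5]{LWX}. Polytopes are dense in $\Ke$: intersect the supporting horo-balls in the first $j$ pairs of a dense sequence of directions.

\begin{lem}\label{cpt}
The measure $S_p(K,\cdot)$ is weakly continuous in $K\in\Ke$. If $p<n$ and $\Lambda>1$, the set
\[
\mathcal K_\Lambda=\{K\in\Ke:\ \Lambda^{-1}\le S_p(K,\Sp^n)\le\Lambda\}
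\]
is compact. In particular $r(K)$ and $R(K)$ stay in a compact subinterval of $(0,\infty)$ on $\mathcal K_\Lambda$.
\end{lem}

\begin{proof}
In polar coordinates, with $G=G_K$,
\[
\int_{\Sp^n} g\,dS(K,\cdot)=\int_{\Sp^n}g(G)\,\frac{\sinh^n\rho(K,\theta)}{\partial_rf_G}\,d\theta .
\]
Convexity of $f_G$ gives $\partial_rf_G\ge r(K)/R(K)$. If $K_j\to K$, every limit of horospherical normals of $K_j$ at its boundary point in direction $\theta$ is a normal of $K$ at the corresponding point. So the integrands converge almost everywhere, and dominated convergence gives the first claim.

By \eqref{round} and \eqref{area}, $S_p(K,\Sp^n)$ tends to $0$ as $r(K)\to0$, and to $\infty$ as $r(K)\to\infty$. This gives the bounds on $r(K)$ and $R(K)$. A sequence in $\mathcal K_\Lambda$ therefore has a subsequence whose support functions converge uniformly to a positive even function $g$.

Put $K_g=\bigcap_\e\overline B_\e(g(\e))$. If $g'\ge\tau g$ with $0<\tau<1$, convexity of the $f_\e$ gives $\rho(K_{g'},\cdot)\ge\tau\rho(K_g,\cdot)$. The same holds with $g$ and $g'$ exchanged. So the subsequence converges to $K_g$, which lies in $\mathcal K_\Lambda$ by the first claim.
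\end{proof}

\section{The second variation of the volume of h-convex polytopes}\label{s3}

Fix distinct unit vectors $\e_1,\dots,\e_{2m}$ with $\e_{m+i}=-\e_i$, and write $f_i=f_{\e_i}$. Vectors in $\R^m$ are always extended by $x_{m+i}=x_i$. For $x\in\R^m_+=(0,\infty)^m$ put $\varphi_i=e^{x_i}$ and
\[
P(x)=\bigcap_{i=1}^{2m}\overline B_{\e_i}(x_i),\qquad F_i=P(x)\cap H_{\e_i}(x_i),\qquad S_i(x)=\mathcal H^n(F_i).
\]
By \cite[Lemma 4.6]{LWX}, the function $V(x)=\frac12\Vol P(x)$ is $C^1$, and $\partial_iV=S_i$. Let $\Omega$ be the open set on which all $S_i$ are positive, and let $\one=(1,\dots,1)$. Every origin-symmetric h-convex polytope has the form $P(x)$ with $x\in\Omega$, for a suitable set of normals, and then $x_i=u(P(x),\e_i)$.

The horosphere $H_{\e_i}(x_i)$ is parameterized isometrically by $\zeta\in\e_i^\perp$ through
\[
X=(\zeta+a\e_i,\ a+\varphi_i),\qquad a=\frac{1+|\zeta|^2-\varphi_i^2}{2\varphi_i}.
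\]
For $j\ne i$ put $d_{ij}=1-\e_i\cdot\e_j$. The condition $f_j\le x_j$ becomes
\begin{equation}\label{cvx}
\frac{d_{ij}}2\,\frac{1+|\zeta|^2}{\varphi_i}+\Big(1-\frac{d_{ij}}2\Big)\varphi_i-\zeta\cdot\e_j\le\varphi_j .
\end{equation}
This is the Euclidean ball with
\begin{equation}\label{ball}
\text{center}\quad\varphi_i\,\frac{\e_j-(\e_i\cdot\e_j)\e_i}{d_{ij}}\qquad\text{and radius}\quad\Big(\frac{2\varphi_i\varphi_j}{d_{ij}}-1\Big)^{1/2}.
\end{equation}
Up to the factor $\varphi_i$, the centers are the stereographic images of the $\e_j$. So they are distinct.

\begin{lem}\label{basic}
The set $\Omega$ is nonempty and connected, and $V\in C^2(\Omega)$. Each function $t\mapsto e^{-nt}S_i(x+t\one)$ is nondecreasing.
\end{lem}

\begin{proof}
We have $x\in\Omega$ exactly when, for each $i$, some $\zeta$ satisfies all the inequalities \eqref{cvx} strictly. They are jointly convex in $(\zeta,\varphi)$, so $\Omega$ is convex in the variables $\varphi_i$. Taking $\zeta=0$ shows that $\one\in\Omega$.

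After division by $\varphi_i$, the balls \eqref{ball} have fixed centers, and their radii increase along $x+t\one$. This proves the monotonicity.

Let $n\ge2$. The derivative of the volume of their intersection with respect to one radius is the area of the part of that sphere inside the other balls. It is continuous, because spheres with different centers meet in an $\mathcal H^{n-1}$-null set. So $S_i\in C^1$. For $n=1$, smoothness follows from formula \eqref{len} below.
\end{proof}

For $P=P(x)$ with $x\in\Omega$, and $v\in\R^m$, put
\[
Q(v)=\sum_{i,j=1}^m\partial_i\partial_jV\,v_iv_j,\qquad\|v\|^2=\sum_{i=1}^mS_iv_i^2 .
\]
Let $\lambda_1(P)\ge\lambda_2(P)\ge\cdots$ be the eigenvalues of $Q$ with respect to $\|\cdot\|^2$, with $\lambda_2=-\infty$ when $m=1$. By Lemma \ref{basic},
\begin{equation}\label{l1}
Q(\one)\ge n\|\one\|^2,\qquad\text{hence}\quad\lambda_1(P)\ge n.
\end{equation}
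The number in Theorem \ref{main} is
\begin{equation}\label{def}
p_n=\sup\{\lambda_2(P):\ P\subset\Hy^{n+1}\text{ is an origin-symmetric h-convex polytope}\}.
\end{equation}

The next lemma lets us compute $Q$ from a weighted volume. Let $\gamma\in\R$, and let $\eta=\eta(r)$ be smooth and positive. For small $|t|$ define
\begin{equation}\label{Kt}
K_t=\Big\{X:\ r\le R(P)+1,\ \ f_i(X)\le x_i+t\eta v_i+\frac\gamma2t^2\eta^2v_i^2\ \text{ for all }i\Big\},
\end{equation}
and $M(t)=\frac12\int_{K_t}\eta^{-2}\,d\Vol$.

\begin{lem}\label{weight}
Let $n\ge2$. Then $M$ is twice differentiable at $0$, the number $M'(0)$ is linear in $v$, and $M''(0)=Q(v)+\gamma\|v\|^2$.
\end{lem}

\begin{proof}
For $\eta\equiv1$ this is the chain rule. We show that $M''(0)$ exists and does not depend on $\eta$.

We have $\partial_rf_i>0$ wherever $f_i>0$. So in the ball $\{r\le R(P)+1\}$ the $i$-th constraint in \eqref{Kt} reads $r\le\rho_i(\theta,t)$, where $\rho_i$ is smooth as long as it is less than $R(P)+1$. Thus
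\[
2M(t)=\int_{\Sp^n}\min_ig_i(\theta,t)\,d\theta,\qquad g_i=\int_0^{\rho_i}\eta^{-2}\sinh^nr\,dr .
\]
Let $C_i(t)$ be the set on which $g_i$ is the minimum. Then $C_i=C_i(0)$ is the radial projection of $F_i$. On $C_i\cap C_j$ we have $\nabla g_i\ne\nabla g_j$, since $\nabla f_i\ne\nabla f_j$. Intersections of three cells are $\mathcal H^{n-1}$-null by \eqref{ball}.

With dots for $t$-derivatives, we have $2M'(t)=\sum_i\int_{C_i(t)}\dot g_i(t)$, and therefore
\[
2M'(t)-2M'(0)=\sum_i\int_{C_i(t)}\big(\dot g_i(t)-\dot g_i(0)\big)+\sum_{i\ne j}\int_{C_i\cap C_j(t)}\big(\dot g_j(0)-\dot g_i(0)\big).
\]
The set $C_i\cap C_j(t)$ lies in the layer where $g_i(0)\le g_j(0)$ and $g_j(t)\le g_i(t)$, that is,
\[
0\le g_j(0)-g_i(0)\le t\big(\dot g_i(0)-\dot g_j(0)\big)+O(t^2).
\]
For small $t$ it coincides with this layer near each point of $C_i\cap C_j$ that lies in no third cell, and it is empty near each point outside $C_i\cap C_j$. The coarea formula and dominated convergence give
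\begin{equation}\label{M2}
2M''(0)=\sum_i\int_{C_i}\ddot g_i\,d\theta-\sum_{i<j}\int_{C_i\cap C_j}\frac{(\dot g_i-\dot g_j)^2}{|\nabla g_i-\nabla g_j|}\,d\mathcal H^{n-1}.
\end{equation}

Along a ray use $s=f_i$ as the variable, write a prime for $d/ds$, and put $J_i=\sinh^nr/\partial_rf_i$. The endpoint of the ray satisfies $\dot s=\eta v_i$ and $\ddot s=(2\eta\eta'+\gamma\eta^2)v_i^2$ at $t=0$. Since $dg_i=\eta^{-2}J_i\,ds$, at $t=0$ we obtain
\[
\dot g_i=\eta^{-1}J_iv_i,\qquad\ddot g_i=(J_i'+\gamma J_i)v_i^2,\qquad\nabla g_i=\eta^{-2}\sinh^n\rho_i\,\nabla\rho_i .
\]
So $M'(0)$ is linear in $v$, and $\eta$ cancels from every term of \eqref{M2}.
\end{proof}

\section{An eigenvalue estimate for $n\ge2$}\label{s4}

In this section $n\ge2$. For origin-symmetric convex bodies $A,B\subset\R^{n+1}$ with Euclidean support functions $h_A,h_B$, put
\[
W(A,B)=\big\{y:\ y\cdot\xi\le\sqrt{h_A(\xi)h_B(\xi)}\ \text{ for all }\xi\big\}.
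\]
We use the following case of the logarithmic Brunn--Minkowski inequality.

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{logBM}
For all such $A$ and $B$, Lebesgue measure satisfies $|W(A,B)|^2\ge|A|\,|B|$.
\end{thm}

The passage to a weighted version follows an idea of Saroglou \cite{Sar}.

\begin{cor}\label{wBM}
The measure $d\nu=(1+|y|)^{-(n-1)/2}dy$ satisfies $\nu(W(A,B))^2\ge\nu(A)\nu(B)$.
\end{cor}

\begin{proof}
Let $D_s=\{|y|\le e^s\}$. Then $\nu(A)=\int_\R|A\cap D_s|\,w(s)\,ds$, where the function $w(s)=\frac{n-1}2e^s(1+e^s)^{-(n+1)/2}$ is log-concave. Moreover
\[
W(A\cap D_s,B\cap D_{s'})\subset W(A,B)\cap D_{(s+s')/2}.
\]
Apply Theorem \ref{logBM} and then the Pr\'ekopa--Leindler inequality on $\R$.
\end{proof}

We identify $\Hy^{n+1}$ with $\R^{n+1}$ through the chart
\[
y=\varrho\,\theta,\qquad\varrho=e^{2r}-1 .
\]
Then $dy=2^{n+1}e^{(n+2)r}d\Vol$, so
\begin{equation}\label{nu}
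d\nu=2^{n+1}e^{3r}\,d\Vol .
\end{equation}
Fix $i$, and write $f=f_i$, $\mathbf a=-\e_i$ and $\chi=\theta\cdot\mathbf a$. In this chart
\begin{equation}\label{fch}
f=\log\frac L2-r,\qquad L=2+\varrho+y\cdot\mathbf a,\qquad r=\frac12\log(1+\varrho).
\end{equation}
On $F_i$ we have $f_i\ge f_{-\e_i}$, and therefore $\chi\ge0$. Below, $D^2$ is the Euclidean Hessian.

\begin{lem}\label{point}
At every $y\ne0$ with $\chi\ge0$, and for every $Y\in\R^{n+1}$,
\[
0<df(y)\le\frac\varrho{2(1+\varrho)},\qquad D^2f(Y,Y)+3\,df(Y)\,dr(Y)\ge-\frac12\,df(Y)^2 .
\]
\end{lem}

\begin{proof}
Put $\kappa=(2\chi+\varrho(1+\chi))/L$. Then $0<\kappa\le1$ and $1+\kappa=2(1+\chi)(1+\varrho)/L$. From \eqref{fch} we get $df(y)=\kappa\varrho/(2+2\varrho)$, which is the first claim.

Let $\alpha=df(Y)$ and $\beta=dr(Y)$, and let $T$ be the component of $Y$ orthogonal to $\theta$. Then $dL(Y)=L(\alpha+\beta)$ and $d\varrho(Y)=2(1+\varrho)\beta$. Hence $T\cdot\mathbf a=L(\alpha-\kappa\beta)$. Differentiating \eqref{fch} twice and using $(T\cdot\mathbf a)^2\le(1-\chi^2)|T|^2$, we find
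\[
D^2f(Y,Y)=\frac{(1-\chi)|T|^2}{2L(1+\varrho)}-(\alpha+\beta)^2+2\beta^2
\ge\frac{(\alpha-\kappa\beta)^2}{1+\kappa}-(\alpha+\beta)^2+2\beta^2 .
\]
It follows that
\[
D^2f(Y,Y)+3\alpha\beta+\frac{\alpha^2}2\ge\frac{1-\kappa}{2(1+\kappa)}(\alpha+\beta)^2+\frac{1+2\kappa}2\beta^2\ge0 .\qedhere
\]
\end{proof}

\begin{thm}\label{high}
Every origin-symmetric h-convex polytope $P\subset\Hy^{n+1}$, $n\ge2$, satisfies
\[
\lambda_2(P)\le-\frac32-\frac2{e^{2R(P)}-1}.
\]
\end{thm}

\begin{proof}
Let $-\gamma$ be the right-hand side. Fix $v$, and define $K_t$ by \eqref{Kt} with $\eta=e^{-3r/2}$. By \eqref{nu}, $\nu(K_t)=2^{n+2}M(t)$. The sets $K_t$ are origin-symmetric, but they need not be convex in the chart. Let $W_t=W(\operatorname{conv}K_t,\operatorname{conv}K_{-t})$. We claim that
\begin{equation}\label{claim}
\nu(W_t)\le\nu(K_0)+o(t^2).
\end{equation}

Take $y_0=\varrho_0\theta_0\in F_i$, and mark values at $y_0$ by the subscript $0$. Let $\xi$ be the Euclidean gradient of $f$ at $y_0$, and put
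\[
h=\xi\cdot y_0,\qquad h(t)=\max_{y\in K_t}\xi\cdot y,\qquad s=t\eta_0v_i .
\]
By Lemma \ref{point}, $h>0$ and $\gamma+\frac12\le1/h$. By compactness, $h$ is bounded below independently of $y_0$.

\emph{A uniform bound.} Consider
\[
\Psi(y)=2\sqrt{1+\varrho}\,\big(e^{f(y)}-\varphi_i\big)=y\cdot\mathbf a+\psi(\varrho),\qquad\psi(\varrho)=2+\varrho-2\varphi_i\sqrt{1+\varrho}.
\]
The function $\Psi$ vanishes at $y_0$ and has gradient $L_0\xi$ there. Also $\psi''>0$, and $\psi'(\varrho_0)=\varrho_0(1-\chi_0)/(2+2\varrho_0)\ge0$. So on the ball $\{r\le R(P)+1\}$,
\[
\Psi(y)\ge L_0\,\xi\cdot(y-y_0)+c(\varrho-\varrho_0)^2+\psi'(\varrho_0)\,\varrho\,(1-\theta\cdot\theta_0).
\]
Here and below $c,C>0$ do not depend on $y_0$ or $t$. For $y\in K_t$, the constraint in \eqref{Kt} gives $\Psi(y)\le L_0s+C|t|\,|\varrho-\varrho_0|+Ct^2$. Together these yield
\begin{equation}\label{unif}
\xi\cdot(y-y_0)+c(\varrho-\varrho_0)^2+c(1-\chi_0)\,\varrho\,|\theta-\theta_0|^2\le s+Ct^2\qquad(y\in K_t).
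\end{equation}
In particular $\sqrt{h(t)h(-t)}\le h+Ct^2$.

\emph{A pointwise bound.} Now fix $y_0$ with $\chi_0<1$. Let $y=y_0+Y\in K_t$ satisfy $\xi\cdot Y\ge s$. By \eqref{unif}, $Y=O(t)$ and $df(Y)=\xi\cdot Y=s+O(t^2)$. Taylor expansion of the constraint at $y_0$ gives
\[
\xi\cdot Y+\tfrac12D^2f(Y,Y)\le s-\tfrac32s\,dr(Y)+\tfrac\gamma2s^2+O(|t|^3).
\]
By Lemma \ref{point},
\[
\xi\cdot Y\le s+\frac12\Big(\gamma+\frac12\Big)s^2+O(|t|^3)\le s+\frac{s^2}{2h}+O(|t|^3).
\]
This bound is trivial when $\xi\cdot Y<s$. Hence $h(t)\le he^{s/h}+O(|t|^3)$, and so $\sqrt{h(t)h(-t)}\le h+o(t^2)$.

The Euclidean radial function of $W_t$ in direction $\theta_0$ is at most $\varrho_0\sqrt{h(t)h(-t)}/h$. It therefore exceeds that of $K_0$ by at most $Ct^2$ in every direction, and by at most $o(t^2)$ in each direction other than the finitely many $-\e_i$. Dominated convergence proves \eqref{claim}.

Corollary \ref{wBM} and \eqref{claim} give $M(t)M(-t)\le M(0)^2+o(t^2)$. Thus $M(0)M''(0)\le M'(0)^2$. By Lemma \ref{weight}, $Q(v)\le-\gamma\|v\|^2$ for all $v$ satisfying the single linear condition $M'(0)=0$. The min-max principle finishes the proof.
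\end{proof}

\section{The sharp eigenvalue estimate in the hyperbolic plane}\label{s5}

We need an inequality for discrete periodic strings. Its constant corresponds to the case of fourfold symmetry in \cite[Theorem 8.1]{Irr}. We give a direct proof using the Hill discriminant. In this section $\mathrm i=\sqrt{-1}$, and sums without limits run over one period.

\begin{lem}\label{string}
Let $s_j,w_j$, $j\in\mathbb Z$, be positive and $N$-periodic, with $N\ge2$. Consider
\begin{equation}\label{hill}
\frac{y_{j+1}-y_j}{s_j}+\frac{y_{j-1}-y_j}{s_{j-1}}+\tau w_jy_j=0 .
\end{equation}
Suppose that for $\tau=1$ there is a nowhere vanishing complex solution with $y_{j+N}=\mathrm iy_j$, whose argument is strictly increasing and gains $\pi/2$ over a period. Then every real $N$-periodic sequence $v$ with $\sum w_jv_j=0$ satisfies
\[
\sum\frac{(v_{j+1}-v_j)^2}{s_j}\ge(4+2\sqrt2)\sum w_jv_j^2 .
\]
\end{lem}

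\begin{proof}
Let $T(\tau)$ be the product over one period of the transfer matrices $\left(\begin{smallmatrix}1&s_j\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-\tau w_j&1\end{smallmatrix}\right)$, and put $g=\frac14(2-\operatorname{tr}T)$. This is a polynomial of degree $N$ with $g(0)=0$ and $g'(0)=\frac14\sum s_j\sum w_j>0$. Since $T(1)$ has the eigenvalues $\pm\mathrm i$, we have $g(1)=\frac12$.

The zeros of $g$ and of $g-1$ are the values of $\tau$ for which \eqref{hill} has a nonzero periodic or antiperiodic solution, respectively. Summation by parts shows that they are real and nonnegative. By Rayleigh's principle, it suffices to show that the least positive zero $\tau_1$ of $g$ is at least $4+2\sqrt2$.

We first check that $g<1$ on $[0,1]$. Otherwise there is a nonzero real antiperiodic solution $z$ for some $\tau\le1$. It has a maximal run $a\le j\le b$ of positive values, and $b-a<N$. The argument of $y_j$ varies by less than $\pi$ on $[a-1,b+1]$. So the real part $h$ of a suitable rotation of $y$ is positive there. Green's identity gives the contradiction
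\[
0\le(1-\tau)\sum_{j=a}^bw_jh_jz_j=\frac{h_bz_{b+1}-z_bh_{b+1}}{s_b}+\frac{h_az_{a-1}-z_ah_{a-1}}{s_{a-1}}<0 .
\]

Let $\tau_*$ maximize $g$ on $[0,\tau_1]$. As $g-1$ has only real zeros, $\log|g-1|$ is strictly concave away from them, and so has no local minimum there. Hence $g(\tau_*)\ge1$, and $1<\tau_*<\tau_1$.

The other zeros of $g$ are at least $\tau_1$, so $g(\tau)/(\tau(\tau_1-\tau))$ is nonincreasing on $(0,\tau_1)$. Comparing its values at $1$ and $\tau_*$ gives
\[
2(\tau_1-1)\le\tau_*(\tau_1-\tau_*)\le\tau_1^2/4 .
\]
The first inequality forces $\tau_*>2$, so $\tau_1>2$. Then $\tau_1^2-8\tau_1+8\ge0$ gives $\tau_1\ge4+2\sqrt2$.
\end{proof}

Now let $n=1$ and $P=P(x)$ with $x\in\Omega$. As we travel around $\partial P$, the vector $\e$ for which $\nabla f_\e$ is an outer unit normal stays constant along each side and turns forward at each vertex. It never equals the position direction $\theta$, so it makes exactly one turn. The sides therefore occur in the cyclic order of their normals. Label the normals, for $j\in\mathbb Z$, so that
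\[
\e_j=(\cos2\beta_j,\sin2\beta_j),\qquad\delta_j=\beta_{j+1}-\beta_j>0,\qquad\beta_{j+m}=\beta_j+\pi/2 .
\]
Let $\vartheta_j\in(0,\pi)$ be the angle between $\nabla f_j$ and $\nabla f_{j+1}$ at the vertex joining $F_j$ to $F_{j+1}$. By \eqref{bus},
\begin{equation}\label{ang}
\sin\frac{\vartheta_j}2=\frac{\sin\delta_j}{\sqrt{\varphi_j\varphi_{j+1}}}.
\end{equation}

By \eqref{ball}, the two neighboring horo-balls cut out of $H_{\e_j}(x_j)$ the intervals with centers $\varphi_j\cot\delta_j$ and $-\varphi_j\cot\delta_{j-1}$ and radii $\cot(\vartheta_j/2)$ and $\cot(\vartheta_{j-1}/2)$. Both intervals contain $F_j$. One of them ends at one endpoint of $F_j$, and the other at the other endpoint. Hence
\begin{equation}\label{len}
S_j=\cot\frac{\vartheta_j}2+\cot\frac{\vartheta_{j-1}}2-\varphi_j(\cot\delta_j+\cot\delta_{j-1}).
\end{equation}

\begin{thm}\label{plane}
There is a positive nonincreasing function $\varepsilon$ on $(0,\infty)$ such that every origin-symmetric h-convex polytope $P\subset\Hy^2$ satisfies
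\[
\lambda_2(P)\le-1-\sqrt2-\varepsilon(R(P)).
\]
\end{thm}

\begin{proof}
By \eqref{ang}, the derivative of $\cot(\vartheta_j/2)$ in the direction $v$ is $(v_j+v_{j+1})/\sin\vartheta_j$. Differentiating \eqref{len} therefore gives
\begin{equation}\label{Q1}
Q(v)=\sum S_jv_j^2+\sum\frac{2v_jv_{j+1}-(v_j^2+v_{j+1}^2)\cos\vartheta_j}{\sin\vartheta_j}.
\end{equation}
Put $y_j=\varphi_j^{-1/2}e^{\mathrm i\beta_j}$. This is a discrete form of the square root substitution used in \cite{LW}. By \eqref{ang},
\[
\frac{y_{j+1}}{\sin(\vartheta_j/2)}=\varphi_j(\cot\delta_j+\mathrm i)y_j,\qquad\frac{y_{j-1}}{\sin(\vartheta_{j-1}/2)}=\varphi_j(\cot\delta_{j-1}-\mathrm i)y_j .
\]
So \eqref{len} says that
\begin{equation}\label{rec}
\frac{y_{j+1}-y_j\cos(\vartheta_j/2)}{\sin(\vartheta_j/2)}+\frac{y_{j-1}-y_j\cos(\vartheta_{j-1}/2)}{\sin(\vartheta_{j-1}/2)}+S_jy_j=0 .
\end{equation}

We next halve the angles. Between $j$ and $j+1$ insert a new index with $S=0$, replace $\vartheta_j$ by two angles $\vartheta_j/2$, and assign to the new index the values
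\[
y=\frac{y_j+y_{j+1}}{2\cos(\vartheta_j/4)},\qquad v=\frac{v_j+v_{j+1}}{2\cos(\vartheta_j/2)} .
\]
By the double angle formulas, \eqref{rec} remains true and both sums in \eqref{Q1} are unchanged. After relabeling, the period is $N=2m$ and all angles are less than $\pi/2$.

Put $s_j=\sin(\vartheta_j/2)$, $t_j=\tan(\vartheta_j/4)$ and $w_j=S_j+t_j+t_{j-1}$. Then \eqref{rec} is \eqref{hill} with $\tau=1$, and $y$ satisfies the hypothesis of Lemma \ref{string}. Let
\[
A=\sum S_jv_j^2=\|v\|^2,\qquad B=\sum t_j(v_j^2+v_{j+1}^2),\qquad D=\sum\frac{(v_{j+1}-v_j)^2}{2s_j}.
\]
The $j$-th term of the second sum in \eqref{Q1} equals
\[
(v_j^2+v_{j+1}^2)\tan\frac{\vartheta_j}2-\frac{(v_{j+1}-v_j)^2}{\sin\vartheta_j}.
\]
Since $\tan(\vartheta_j/2)\le(1+\sqrt2)t_j$ and $\sin\vartheta_j\le2s_j$, we get
\[
Q(v)\le-(1+\sqrt2)A-Z,\qquad\text{where}\quad Z=D-(2+\sqrt2)A-(1+\sqrt2)B .
\]
Impose the single linear condition $\sum w_jv_j=0$. Lemma \ref{string} gives $D\ge(2+\sqrt2)(A+B)$, that is, $Z\ge B$.

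It remains to bound $Z$ from below in terms of $R=R(P)$ when $A=1$. We may assume $Z\le1$, and then $D<7$. By \eqref{ang} we have $\sum\vartheta_j\ge2e^{-R}$, so $2\sum t_j\ge e^{-R}$. Using $s_j\le2t_j$ and the Cauchy--Schwarz inequality, we find
\[
\max_jv_j^2\le\min_jv_j^2+\sum|v_{j+1}^2-v_j^2|\le e^RB+\sqrt{8DB}\le(e^R+8)\sqrt Z .
\]
By \eqref{area}, $1=A\le\pi\sinh R\,\max_jv_j^2$. So the theorem holds with
\[
\varepsilon(R)=\min\big\{1,\ (\pi(e^R+8)\sinh R)^{-2}\big\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Throughout this section $p<n$, and $p_n$ is given by \eqref{def}. Theorems \ref{high} and \ref{plane} show that $p_n\le-\frac32$ and $p_1\le-1-\sqrt2$. At a point of $\Omega$, let $E(\cdot,\cdot)$ be the symmetric bilinear form of $Q-p\|\cdot\|^2$. By \eqref{l1},
\begin{equation}\label{E1}
E(\one,\one)\ge(n-p)\|\one\|^2>0 .
\end{equation}

\subsection{The proof of (i) and (iii)}

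\begin{lem}\label{exist}
Let $\mu=\sum_{i=1}^ma_i(\delta_{\e_i}+\delta_{-\e_i})$ with all $a_i>0$. There is $x\in\Omega$ with $S_p(P(x),\cdot)=\mu$ and $\lambda_2(P(x))\le p$.
\end{lem}

\begin{proof}
Put $J(x)=V(x)-\sum_{i=1}^ma_i\int_0^{x_i}e^{ps}ds$. For $x\in\R^m$ and $t>-\min_ix_i$,
\[
e^{-pt}\frac d{dt}J(x+t\one)=e^{-pt}\sum_{i=1}^mS_i(x+t\one)-\sum_{i=1}^ma_ie^{px_i}.
\]
By Lemma \ref{basic} and \eqref{area}, the first term on the right increases strictly from $0$ to $\infty$. So $J(x+t\one)$ has a unique minimum point $t(x)$, which is continuous in $x$.

Let $I(x)=J(x+t(x)\one)$. This function is invariant under translation by multiples of $\one$. For $x'$ near $x$,
\[
J(x'+t(x')\one)-J(x+t(x')\one)\le I(x')-I(x)\le J(x'+t(x)\one)-J(x+t(x)\one).
\]
Hence $I$ is $C^1$, and $\nabla I(x)=\nabla J(x+t(x)\one)$.

If $x_i\ge\min_jx_j+\log2$, then \eqref{round} gives $S_i(x+t(x)\one)=0$, so $\partial_iI(x)<0$. Therefore $I$ attains its global maximum on the compact set $\{\min_jx_j=0,\ \max_jx_j\le\log2\}$. Translate a maximum point $x$ so that $t(x)=0$. Then $\nabla J(x)=0$, that is, $S_i(x)=a_ie^{px_i}$. Thus $x\in\Omega$ and $S_p(P(x),\cdot)=\mu$.

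The Hessian of $J$ at $x$ is $E$. By \eqref{E1} and the implicit function theorem, $t(\cdot)$ is $C^1$ near $x$. So $I$ is $C^2$ there, with Hessian $E(v,v)-E(v,\one)^2/E(\one,\one)$ at $x$. This is nonpositive at a maximum. Hence $E(v,v)\le0$ whenever $E(v,\one)=0$, and so $\lambda_2(P(x))\le p$.
\end{proof}

This proves (i) for discrete measures. A general $\mu$ is a weak limit of even discrete measures of the same mass. By Lemma \ref{cpt}, a subsequence of the corresponding polytopes converges to a solution for $\mu$.

For (iii), let $p<p_n$ and choose $P$ with $\lambda_2(P)>p$. Apply Lemma \ref{exist} to $\mu=S_p(P,\cdot)$. The resulting solution has $\lambda_2\le p$, so it differs from $P$.

\subsection{The proof of (ii)}
By \eqref{def} and Theorems \ref{high} and \ref{plane}, each exponent in (ii) has the following property:
\begin{equation}\label{gap}
\text{for each $R$ there is $\epsilon>0$ such that $\lambda_2(P)\le p-\epsilon$ whenever $R(P)\le R$.}
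\end{equation}
Let $d_{BL}(\mu,\mu')$ be the supremum of $\int g\,d(\mu-\mu')$ over all $1$-Lipschitz functions $g$ with $|g|\le1$. This distance metrizes weak convergence. Statement (ii) is contained in the next estimate.

\begin{thm}\label{stab}
Let $p<n$ satisfy \eqref{gap}. Then all $K_0,K_1\in\mathcal K_\Lambda$ satisfy
\[
\Vol(K_0\triangle K_1)\le C(n,p,\Lambda)\,d_{BL}\big(S_p(K_0,\cdot),S_p(K_1,\cdot)\big)^{1/2}.
\]
\end{thm}

\begin{proof}
\emph{Step 1: uniqueness among polytopes.} We argue in the manner of Alexandrov's mapping lemma. Define $\mathcal F:\Omega\to\R^m_+$ by $\mathcal F_i=e^{-px_i}S_i$. The matrix $(e^{px_i}\partial_j\mathcal F_i)$ is the matrix of $E$. It is invertible, because $\lambda_2<p<\lambda_1$.

The map $\mathcal F$ is also proper. Indeed, if $\mathcal F(x^k)\to a\in\R^m_+$, then by Lemma \ref{cpt} a subsequence of $x^k$ converges to some $x\in\R^m_+$. There $S_i(x)=a_ie^{px_i}>0$, so $x\in\Omega$.

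Thus $\mathcal F$ is a covering map. Since $\Omega$ is connected and $\R_+^m$ is simply connected, it is a diffeomorphism.

\emph{Step 2: reduction.} Write $\mu_k=S_p(K_k,\cdot)$ for $k=0,1$. By the density of polytopes and Lemma \ref{cpt}, we may assume that $K_0$ and $K_1$ are polytopes, after enlarging $\Lambda$.

For $0<t<1$ the measures $\mu_t=(1-t)\mu_0+t\mu_1$ have a common finite support. As $t\to0$, every limit of their polytope solutions is a polytope solution for $\mu_0$, and so equals $K_0$ by Step 1. The same holds as $t\to1$. We may therefore assume that $K_0$ and $K_1$ have the same normals.

\emph{Step 3: the estimate.} Let $a$ and $a+b$ be the mass vectors of $\mu_0$ and $\mu_1$. Put
\[
x(t)=\mathcal F^{-1}(a+tb),\qquad v=\dot x,\qquad d=d_{BL}(\mu_0,\mu_1)\le2\Lambda .
\]
Then $E(v,w)=\sum_ib_ie^{px_i}w_i$ for every $w\in\R^m$. All the bodies $P(x(t))$ lie in $\mathcal K_\Lambda$. So their support functions are uniformly bounded and uniformly Lipschitz, and $\|\one\|$ is bounded above and below. Consequently
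\begin{equation}\label{small}
|E(v,\one)|\le Cd,\qquad\Big|\int_0^1E(v,v)\,dt\Big|=\Big|\sum_{i=1}^mb_i\int_{x_i(0)}^{x_i(1)}e^{ps}ds\Big|\le Cd .
\end{equation}

Take $\epsilon$ from \eqref{gap}. The form $E_\epsilon=E+\epsilon\|\cdot\|^2$ has exactly one positive eigenvalue and is positive on $\one$. The reverse Cauchy--Schwarz inequality, \eqref{E1} and \eqref{small} give
\[
E(v,v)+\epsilon\|v\|^2\le\frac{E_\epsilon(v,\one)^2}{E_\epsilon(\one,\one)}\le\frac{(Cd+\epsilon\|v\|)^2}{n-p+\epsilon}.
\]
Since $n-p>0$, this implies $\|v\|^2\le Cd^2-C'E(v,v)$ with positive constants $C,C'$. By \eqref{small}, $\int_0^1\|v\|^2dt\le Cd$.

Finally, $P(x)\triangle P(x')\subset P(x\vee x')\setminus P(x\wedge x')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The volume of the last set is $2\sum_{i=1}^m S_i|x_i-x_i'|+o(|x-x'|)$. Hence
\[
\Vol(K_0\triangle K_1)\le2\int_0^1\sum_{i=1}^mS_i|v_i|\,dt\le2\int_0^1\|\one\|\,\|v\|\,dt\le C\sqrt d .\qedhere
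\]
\end{proof}

\subsection{Lower bounds for $p_n$}
Write $n+1=k+l$ with $|k-l|\le1$, and split the spatial coordinate of $X$ as $z=(z',z'')\in\R^k\times\R^l$. For $\varphi_1,\varphi_2>1$, the body
\[
K=\big\{\sqrt{1+|z|^2}+|z'|\le\varphi_1,\quad\sqrt{1+|z|^2}+|z''|\le\varphi_2\big\}
\]
is an intersection of horo-balls with normals in $\Sp^{k-1}\times\{0\}$ and $\{0\}\times\Sp^{l-1}$. Let $S_1$ and $S_2$ be the areas of the two corresponding parts of $\partial K$. By symmetry, $S_p(K,\cdot)$ is uniform on each of these two spheres, with masses $\varphi_1^{-p}S_1$ and $\varphi_2^{-p}S_2$.

On the first part, $|z'|=(\varphi_1^2-1-|z''|^2)/(2\varphi_1)$, and the induced metric is $|dz''|^2+|z'|^2g_{\Sp^{k-1}}$. Provided $\sqrt{2\varphi_1\varphi_2-1}>\max(\varphi_1,\varphi_2)$, we obtain
\[
S_1=|\Sp^{k-1}|\,|\Sp^{l-1}|\int_0^{\sqrt{2\varphi_1\varphi_2-1}-\varphi_1}\Big(\frac{\varphi_1^2-1-b^2}{2\varphi_1}\Big)^{k-1}b^{l-1}\,db ,
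\]
and the symmetric formula for $S_2$.

Put $\varphi_1=\varphi e^{q}$ and $\varphi_2=\varphi e^{-q}$, with $|q|<\log\sqrt2$. For large $\varphi$, both $\varphi^{-n}S_1$ and $\varphi^{-n}S_2$ increase with $\varphi$. As $\varphi\to\infty$, the ratio of the two masses tends to
\[
\Gamma(q)=e^{2(n-p)q}\,\frac{I_{k,l}(\sqrt2e^{-q}-1)}{I_{l,k}(\sqrt2e^{q}-1)},\qquad I_{k,l}(\sigma)=\int_0^\sigma\Big(\frac{1-b^2}2\Big)^{k-1}b^{l-1}db .
\]
From now on let $s=\sqrt2-1$, so that $1-s=\sqrt2s$ and $1-s^2=2s$. Put $U_{k,l}=sI_{k,l}'(s)/I_{k,l}(s)$. Then
\[
\frac12(\log\Gamma)'(0)=n-p-\frac{U_{k,l}+U_{l,k}}{1-s}.
\]

Suppose this number is positive. Since $\Gamma(q)\to0$ as $q\to\log\sqrt2$, there are $q_1<q_2<q_3$ with $\Gamma(q_2)>\max\{\Gamma(q_1),\Gamma(q_3)\}$. For large $\Lambda$, the condition $S_p(K,\Sp^n)=\Lambda$ defines $\varphi$ as a continuous function of $q\in[q_1,q_3]$, and this function tends to infinity with $\Lambda$. So for large $\Lambda$ the ratio of the masses is not monotone along this curve. Two different bodies then have the same measure $S_p$, and (ii) forces $p\le p_n$. We have proved
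\begin{equation}\label{low}
p_n\ge n-\frac{U_{k,l}+U_{l,k}}{1-s}.
\end{equation}
For $n=1$ we have $U_{1,1}=1$, and \eqref{low} gives $p_1\ge-1-\sqrt2$.

In general, the substitution $b=se^{-\tau}$ gives
\begin{equation}\label{U}
\frac1{U_{k,l}}=\int_0^\infty e^{-l\tau+(k-1)\psi(\tau)}d\tau,\qquad e^{\psi(\tau)}=\frac{1-b^2}{1-s^2}=1+\frac s2(1-e^{-2\tau}).
\end{equation}
Here $\psi(0)=0$, $\psi'(0)=s$ and $\psi''=-4b^2/(1-b^2)^2\ge-1$. Put $B=k-1$ and $A=l-Bs>0$. Then
\[
\frac1{U_{k,l}}\ge\int_0^\infty e^{-A\tau-B\tau^2/2}d\tau\ge\frac A{A^2+B}.
\]
The last step is the usual bound for Mills' ratio. It follows from the identity $\int_0^\infty\big(1+B(A+B\tau)^{-2}\big)e^{-A\tau-B\tau^2/2}d\tau=1/A$.

Since $B\le l$, we get $U_{k,l}\le l-(k-1)s+\frac1{1-s}$, and the inequality is strict if $k\le l$. Adding the same bound for $U_{l,k}$, we conclude from \eqref{low} that
\[
p_n>-\frac{1+s}{1-s}-\frac2{(1-s)^2}=-4-3\sqrt2 .
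\]

If $n\ge4$, then $k,l\ge2$. Bernoulli's inequality in \eqref{U} gives
\[
\frac l{U_{k,l}}\ge1+\frac{(k-1)s}{l+2}\ge1+\frac s5,
\]
and likewise with $k$ and $l$ exchanged. As $(1-s)(1+s/5)>5/8$, it follows that $p_n>n-\frac85(n+1)\ge-n$. This establishes \eqref{pn} and completes the proof of Theorem \ref{main}.

\subsection{Further discussion}
In the two remaining low dimensions, \eqref{low} reads $p_2\ge-\frac32-\sqrt2$ and $p_3\ge-(11+8\sqrt2)/7$. Both numbers are below $-n$. So our results do not decide uniqueness in the even horospherical Minkowski problem in $\Hy^3$ and $\Hy^4$.

\begin{prob}
Determine $p_n$ for $n\ge2$, and decide whether uniqueness holds at $p=p_n$. In particular, is $p_n\le-1-\sqrt2$ for all $n$, and does $p_n\to-4-3\sqrt2$ as $n\to\infty$?
\end{prob}

\end{document}
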